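\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\renewcommand{\Re}{\mathop{\mathrm{Re}}\nolimits}
\newcommand{\sech}{\mathop{\mathrm{sech}}\nolimits}
\numberwithin{equation}{section}

\begin{document}

\title{Collisions of solitons for the vector modified Korteweg-de Vries equation with arbitrary coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fenchenko and Khruslov constructed elastic three-component soliton collisions for a vector modified Korteweg-de Vries equation whose coefficients satisfy $a^2=6bc$. We drop this relation. We prove that if $a^2<6bc$, or if $a^2>6bc$ and $a^2/(bc)$ avoids two explicit sequences, then no collision of two solitons with non-collinear polarizations is elastic, whatever the speeds and the angle between the polarizations. The result extends to a two-parameter family containing the equation of Karney, Sen and Chu. For $a^2=6bc$ we find all elastic two-soliton collisions.
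\end{abstract}

\begin{keyword}
vector mKdV, soliton, inelastic collision, polarization, holonomy.
\end{keyword}

\maketitle

\section{Introduction.}

The modified Korteweg-de Vries (mKdV) equation
\begin{equation}\label{mkdv}
v_t+6v^2v_x+v_{xxx}=0
\end{equation}
is a basic model in which solitary waves survive their collisions. Its two-soliton solution splits, both as $t\to-\infty$ and as $t\to+\infty$, into two solitons with no remainder.

For polarized waves \eqref{mkdv} is replaced by a vector equation, and there are several candidates. Those of Hirota \cite{H} and of Sasa and Satsuma \cite{SS} are integrable, and their collisions are described in \cite{ANW}. The equation $u_t+2(|u|^2u)_x+u_{xxx}=0$, which arises for plasma waves and elastic chains, is not integrable, and its collisions have been studied numerically (see \cite{KSC,GO}).

Fenchenko and Khruslov \cite{FK} considered the equations
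\begin{equation}\label{abc}
u_t+a\,u\times u_{xx}+b\bigl(u\,\partial_x|u|^2-|u|^2u_x\bigr)+c\,u_{xxx}=0,\qquad u\in\mathbb R^3,\quad b,c>0.
\end{equation}
Under the condition $a^2=6bc$ they reduced \eqref{abc} to the integrable matrix equation of \cite{KK}. They found solutions in which two differently polarized solitons merge into a three-component impulse and then separate intact.

All these vector equations belong to the family
\begin{equation}\label{eq}
u_t+u_{xxx}+N(u)=0,\qquad N(u)=2(|u|^2u)_x+p\,u\times u_{xx}+q\,u\times(u\times u_x),
\end{equation}
with real $p,q$. Rescaling $u$ and $t$ turns \eqref{abc} into \eqref{eq} with $q=8$ and $p^2=6a^2/(bc)$. The equations of \cite{H}, \cite{SS} and \cite{KSC} are the planar reductions of \eqref{eq} with $p=0$ and $q=-4,-1,0$.

For all $p,q$, equation \eqref{eq} has the solitons $k\sech\bigl(k(x-k^2t-x_0)\bigr)e$ with amplitude $k>0$ and unit polarization vector $e$. Throughout, solutions belong to $C^1(\mathbb R;H^m)$ for every $m$. We call $u$ a \emph{pure two-soliton solution}, or an elastic collision, if
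\begin{equation}\label{pure}
\|u(t)-R_1^\pm(t)-R_2^\pm(t)\|_{H^m}\to0\quad\text{as }t\to\pm\infty,\ \text{for every }m,
\end{equation}
where $R_j^\pm$ are solitons with amplitudes $k_1^\pm>k_2^\pm$ and polarizations $e_j^\pm$. No rate of convergence is assumed.

The aim of this paper is to decide when such solutions exist. Put
\[
\Pi(\lambda)=\lambda(\lambda^2-p\lambda+q),
\]
and call $(p,q)$ \emph{resonant} if two roots of $\Pi$ differ by a nonzero even integer. We prove (Theorem \ref{main}) that for non-resonant coefficients every elastic collision is one-component and comes from \eqref{mkdv}. In particular, among the equations \eqref{abc} with $a^2\le6bc$, elastic three-component collisions exist exactly when $a^2=6bc$.

The closest earlier results concern scalar equations. Martel and Merle excluded pure two-solitons of the quartic KdV equation for very different speeds \cite{MM1}, for nearly equal speeds \cite{MM2}, and for speed ratios in $(3/4,1)$ \cite{MM3}. Mu\~noz \cite{Mu} treated general nonlinearities when one soliton is small. We know of no published result of this kind for a vector mKdV equation. Our theorem restricts neither the speeds nor the angle.

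The proof has two parts. Conserved holonomies force the solitons to exchange their polarizations, and a comparison of spatial tails shows that such an exchange is impossible. The idea of comparing tails is taken from \cite{MM3}, and the energy estimates follow \cite{MMT,M}.

\section{Reduction of equation (\ref{eq}) to a matrix system.}

As in \cite{FK}, we identify a vector $u$ with the matrix $-\mathrm i(u_1\sigma_1+u_2\sigma_2+u_3\sigma_3)$, where $\sigma_l$ are the Pauli matrices. Then $uw=-u\cdot w+u\times w$, and $\exp(\phi e)=\cos\phi+e\sin\phi$ for a unit vector $e$. For $\lambda\in\mathbb C$ put
\[
\omega=-\bigl(u_{xx}+2|u|^2u+(p-\lambda)\,u\times u_x\bigr).
\]
Equation \eqref{eq} is equivalent to
\begin{equation}\label{zc}
u_t-\omega_x-\lambda\,u\times\omega=-(\lambda^2-p\lambda+q)\,u\times(u\times u_x).
\end{equation}
Hence, if $\lambda$ is a nonzero root of $\Pi$, then \eqref{eq} is the compatibility condition of the system
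\begin{equation}\label{sys}
g_x=\tfrac\lambda2\,gu,\qquad g_t=\tfrac\lambda2\,g\omega .
\end{equation}
This is not a Lax pair, since $\lambda$ is not free, but it yields conserved quantities.

Suppose that $u$ and its derivatives decay exponentially in $x$, locally uniformly in $t$. For any $\lambda$, let $g$ solve the first equation of \eqref{sys} with $g(-\infty)=I$. The \emph{holonomy} $H(\lambda,t)=g(+\infty)$ is an entire function of $\lambda$.

\begin{Lemma}\label{hol}
The difference $H(\lambda,t_1)-H(\lambda,t_2)$ vanishes at each root of $\Pi$, to at least the multiplicity of that root.
\end{Lemma}

\begin{proof}
We have $(g_tg^{-1})_x=\frac\lambda2gu_tg^{-1}$ and $(g\omega g^{-1})_x=g(\omega_x+\lambda u\times\omega)g^{-1}$. By \eqref{zc},
\[
H_t=-\tfrac12\Pi(\lambda)\Bigl(\int g\,[u\times(u\times u_x)]\,g^{-1}dx\Bigr)H .
\]
The factor that multiplies $\Pi$ is entire in $\lambda$.
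\end{proof}

We also need two local conservation laws. Put $\varepsilon(u)=|u|^2_{(1)}-|u|^4$, where $|u|_{(1)}=|u_x|$, and let $G=u_{xx}+2|u|^2u$ and $J=u\times u_x$. Then $J_x=u\times G$ and $u_t=-(G_x+p\,u\times G+q\,u\times J)$. Therefore $-2G\cdot u_t=(|G|^2-q|J|^2)_x$. Since $\varepsilon_t=2(u_x\cdot u_t)_x-2G\cdot u_t$, we obtain the second of the identities
\begin{equation}\label{loc}
\begin{aligned}
\partial_t|u|^2+\partial_x^3|u|^2&=\partial_x\bigl(3|u_x|^2-3|u|^4\bigr),\\
\partial_t\varepsilon+\partial_x^3|u_x|^2&=\partial_x\bigl(3|u_{xx}|^2+r\bigr).
\end{aligned}
\end{equation}
The first follows by multiplying \eqref{eq} by $u$. Here $|r|\le C|u|(|u|^2+|u_x|^2+|u_{xx}|^2)$ for bounded $u$.

Thus $M=\int|u|^2$ and $E=\int(|u_x|^2-|u|^4)$ are conserved for all $p,q$. On a soliton $M=2k$ and $E=-\frac23k^3$, so $k_j^+=k_j^-$ in \eqref{pure}.

For a soliton $R_j=v_je_j$ of amplitude $k_j$, define
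\[
V_j=N'(R_j),\qquad \mathcal A_j=\partial_x^3-k_j^2\partial_x+V_j,
\]
\[
W_j=2v_j^2(I+2e_je_j^T),\qquad L_j=-\partial_x^2+k_j^2-W_j .
\]
The soliton is a critical point of $E+k_j^2M$, with Hessian $2L_j$. Let $\mathcal K_j$ be the span of $\partial_xR_j$ and of the functions $v_jf$ with $f\perp e_j$. The operator $L_j$ is a direct sum of the operators $L_+$, $L_-$, $L_-$ of the cubic Schr\"odinger equation. By \cite{W}, its kernel is $\mathcal K_j$, and
\begin{equation}\label{wein}
\langle L_jz,z\rangle\ge c_0\|z\|_{H^1}^2\quad\text{if }z\perp\mathcal K_j\text{ and }z\perp R_j,
\end{equation}
where $c_0>0$ and the brackets denote the real $L^2$ product. Moreover,
\begin{equation}\label{lin}
\mathcal A_j\mathcal K_j=0,\qquad\langle R_j,\mathcal A_jz\rangle=0,\qquad\langle L_jz,\mathcal A_jz\rangle=0 .
\end{equation}
The first relation expresses invariance under translations and rotations. The other two are the conservation laws for $M$ and $E+k_j^2M$, expanded at $R_j$ to first and to second order.

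\section{The method of exponential expansions.}

In this section $p,q$ are arbitrary, and $u$ is a solution with $u-R\to0$ in every $H^m$ as $t\to+\infty$, where $R=R_1+R_2$. After a scaling and a translation,
\[
R_1=\sech(y)\,e_1,\qquad R_2=\kappa\sech(\kappa\xi)\,e_2,\qquad 0<\kappa<1,
\]
where
\[
y=x-t,\qquad \xi=x-\kappa^2t,\qquad \tau=\xi-y=\Delta t,\qquad \Delta=1-\kappa^2 .
\]
We take $t$ large. We write $z=O_H(\varphi(t))$ if $\|z(t)\|_{H^m}\le C_m\varphi(t)$ for every $m$. The letter $\gamma$ denotes small positive constants that are independent of $m$ and of the exponent $\nu$ below. Put
\[
\mathcal D=\partial_t+\partial_x^3+V_1+V_2 .
\]

\subsection{Energy estimates.}

Let $\psi=(1+e^{-(x-\bar ct)/2})^{-1}$ with $\bar c=(1+\kappa^2)/2$. Then
\begin{equation}\label{psi}
\psi_x>0,\qquad\psi_t+|\psi_{xxx}|\le-\tfrac14\psi_x .
\end{equation}
Following \cite{M}, set $A=\kappa^{-4}-(\kappa^{-4}-1)\psi$ and $B=\kappa^{-2}-(\kappa^{-2}-1)\psi$, and define
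\[
\mathcal F(u)=\int A\,\varepsilon(u)+B|u|^2,\qquad
\mathcal Q(z)=\int A\bigl(|z_x|^2-z\cdot(W_1+W_2)z\bigr)+B|z|^2 .
\]
The products $(A-k_j^{-4})v_j$, $(B-k_j^{-2})v_j$ and $v_1v_2$ are $O_H(e^{-\gamma t})$.

Take a quadratic partition of unity with three pieces: two follow the solitons and have width a small multiple of $t$, and the third covers the rest. Apply \eqref{wein} on the first two pieces. On the third piece $W_1+W_2$ tends to zero. As in \cite{MMT}, this gives
\begin{equation}\label{coer}
\|z\|_{H^1}^2\le C\mathcal Q(z)+C\sum_j\langle z,R_j\rangle^2\quad\text{for }z\perp\mathcal K_1+\mathcal K_2 .
\end{equation}

\begin{Lemma}\label{rate}
We have $u-R=O_H(e^{-\gamma t})$.
\end{Lemma}

\begin{proof}
By \eqref{loc} and \eqref{psi}, there is $c_1>0$ such that
\[
-\frac{d}{dt}\mathcal F(u)\le\int\psi_x\,(C|u|-c_1)\bigl(|u|^2+|u_x|^2+|u_{xx}|^2\bigr).
\]
Since $|u|\le|R|+o(1)$, the right side is at most $C\int\psi_x|R|\le Ce^{-\gamma t}$. Hence
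\[
\mathcal F(u(t))\le\mathcal F_\infty+Ce^{-\gamma t},\qquad \mathcal F_\infty=\sum_jk_j^{-4}(E+k_j^2M)(R_j).
\]

By the implicit function theorem, $u=\tilde R_1+\tilde R_2+z$ with $z\perp\tilde{\mathcal K}_1+\tilde{\mathcal K}_2$. Here $\tilde R_j$ is $R_j$ with a shift $s_j(t)\to0$ and a polarization $\tilde e_j(t)\to e_j$, and tildes mark the objects attached to $\tilde R_j$.

Expand the equalities $M(u)=\sum M(R_j)$ and $E(u)=\sum E(R_j)$. Their terms linear in $z$ are $2\sum\langle z,\tilde R_j\rangle$ and $-2\sum k_j^2\langle z,\tilde R_j\rangle$, up to $O(e^{-\gamma t})$. As $k_1\ne k_2$, it follows that $\langle z,\tilde R_j\rangle=O(\|z\|_{H^1}^2+e^{-\gamma t})$. Also
\[
\mathcal F(u)=\mathcal F_\infty+\tilde{\mathcal Q}(z)+O\bigl(\|z\|_{H^1}^3+e^{-\gamma t}\bigr).
\]
Now \eqref{coer} yields $\|z\|_{H^1}\le Ce^{-\gamma t}$.

Differentiating the orthogonality conditions, we get $|s_j'|+|\tilde e_j'|\le C(\|z\|_{H^1}+e^{-\gamma t})$. Integration from $+\infty$ gives $\|u-R\|_{L^2}\le Ce^{-\gamma t}$. It remains to interpolate with the uniform bound in $H^{2m}$.
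\end{proof}

\begin{Lemma}\label{gain}
For all sufficiently small $\gamma>0$ and all $\nu>0$ the following holds. If $z=O_H(e^{-\nu t})$ and $\mathcal Dz=O_H(e^{-(\nu+\gamma)t})$, then $z=O_H(e^{-(\nu+\gamma/4)t})$.
\end{Lemma}

\begin{proof}
Differentiate $\mathcal Q(z)$ and substitute $z_t=-z_{xxx}-V_1z-V_2z+\mathcal Dz$. The terms with $\mathcal Dz$ are $O(e^{-(2\nu+\gamma)t})$. The other terms that contain neither $v_1$ nor $v_2$ form the derivative of $\int A|z_x|^2+B|z|^2$ along the Airy flow, which is nonnegative by \eqref{psi}.

With an error $O(e^{-(2\nu+\gamma)t})$ we may drop the terms containing both $v_1$ and $v_2$, and replace $(A,B)$ by $(k_j^{-4},k_j^{-2})$ in those containing $v_j$. What remains is $-2\sum k_j^{-4}\langle L_jz,\mathcal A_jz\rangle$, which vanishes by \eqref{lin}. Integrating to $+\infty$, we find $\mathcal Q(z)\le Ce^{-(2\nu+\gamma)t}$. The second relation in \eqref{lin} similarly gives $\langle z,R_j\rangle=O(e^{-(\nu+\gamma)t})$.

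Let $z'$ be the component of $z$ orthogonal to $\mathcal K_1+\mathcal K_2$. Since $L_j\mathcal K_j=0$, the two bounds just proved hold for $z'$ as well. By \eqref{coer}, $\|z'\|_{H^1}\le Ce^{-(\nu+\gamma/2)t}$. If $\zeta\in\mathcal K_j$ moves with the soliton, the first relation in \eqref{lin} gives
\[
\frac d{dt}\langle z,\zeta\rangle=-\langle z',\mathcal A_j^*\zeta\rangle+O(e^{-(\nu+\gamma)t}).
\]
Integration from $+\infty$ shows that $\|z\|_{L^2}\le Ce^{-(\nu+\gamma/2)t}$. Interpolation with the bound in $H^{2m}$ ends the proof.
\end{proof}

\subsection{Approximate solutions.}

Call a smooth function on $\mathbb R$ \emph{admissible} if at each end it has a termwise differentiable asymptotic expansion in terms $P(s)e^{-r|s|}$. Here the $P$ are polynomials, $\Re r\ge0$, and each strip $0\le\Re r\le K$ contains finitely many exponents. The least $\Re r$ that occurs, or $+\infty$ if there is none, is the \emph{rate} of the function at that end.

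\begin{Lemma}\label{ode}
Let $\Re\zeta>0$ and let $h$ be admissible. Then $(\mathcal A_j-\zeta)f=h$ has an admissible solution $f$. At an end where $h$ has positive rate, so has $f$. If $j=1$ and $h$ has rate $\beta$ at $-\infty$, then $f$ has rate at least $\min(1,\beta)$ there.
\end{Lemma}

\begin{proof}
At both ends the characteristic equation is $r^3-k_j^2r=\zeta$, and it has no imaginary roots. So the homogeneous equation has exponential dichotomies of the same rank on the two half-lines \cite{C}, and any bounded solution $f_0$ decays exponentially. By \eqref{lin}, $\langle R_j,f_0\rangle=0$ and $\Re\zeta\,\langle L_jf_0,\bar f_0\rangle=0$. By \eqref{wein}, $f_0$ lies in the complex span of $\mathcal K_j$. Then $\zeta f_0=\mathcal A_jf_0=0$, so $f_0=0$. Hence there is a dichotomy on the whole line, and its Green function gives a polynomially bounded solution $f$.

At either end the coefficients are convergent power series in $e^{-k_j|s|}$, so the end is a regular singular point. A formal particular solution can be built term by term. Up to an error of arbitrarily fast exponential decay, $f$ differs from its partial sums by a homogeneous solution, that is, by a Frobenius series. Thus $f$ is admissible.

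An exponent of $f$ with the slowest decay is either an exponent of $h$ or a characteristic root. Characteristic roots have nonzero real part, which proves the second claim. If $r^3-r=\zeta$ and $\rho=\Re r>0$, then $0<\Re\zeta\le\rho^3-\rho$, so $\rho>1$. This proves the third claim.
\end{proof}

A \emph{monomial} is a function $\tau^ne^{-\nu\tau}f(y)g(\xi)$ with the following properties. The functions $f$ and $g$ are admissible, $f$ has positive rate at $+\infty$, and $g$ has positive rate at $-\infty$. The rates of $f$ at $-\infty$ and of $g$ at $+\infty$ are called \emph{inner}, and the inner rate $\beta(f)$ of $f$ must satisfy
\begin{equation}\label{ideal}
\Re\nu+\beta(f)\ge1 .
\end{equation}
For $\mu>0$, let $\mathcal P_\mu$ consist of the functions whose components are finite sums of monomials with $\Re\nu\ge\mu$. For $Z\in\mathcal P_\mu$ and any fixed $X$,
\begin{equation}\label{size}
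Z=O_H(\tau^Ce^{-\mu\tau}),\qquad\|Z\|_{H^m(\xi\le X)}\le C_m\tau^Ce^{-\tau}.
\end{equation}
The second bound comes from \eqref{ideal}.

The class $\mathcal P_\mu$ is preserved by differentiation, by conjugation, and by multiplication by $v_1$, $v_2$ and their derivatives. Also $\mathcal P_\mu\mathcal P_{\mu'}\subset\mathcal P_{\mu+\mu'}$. If both inner rates are at least $d$, then the identity
\begin{equation}\label{shift}
f(y)g(\xi)=e^{-d\tau}\,\bigl(e^{-dy}f(y)\bigr)\bigl(e^{d\xi}g(\xi)\bigr)
\end{equation}
raises $\nu$ by $d$ and preserves \eqref{ideal}. In particular, a product of a derivative of $v_1$ and a derivative of $v_2$ lies in $\mathcal P_\kappa$.

\begin{Lemma}\label{solve}
Put $\delta=\kappa/2$. For every $F\in\mathcal P_\mu$ there is $Z\in\mathcal P_\mu$ with $\mathcal DZ-F\in\mathcal P_{\mu+\delta}$.
\end{Lemma}

\begin{proof}
Fix a smooth $\chi$ with $\chi(s)=0$ for $s\le0$ and $\chi(s)=1$ for $s\ge1$. Call a monomial \emph{fast} if $g=\chi(\xi)$, and \emph{slow} if $f=\chi(-y)$. We work modulo $\mathcal P_{\mu+\delta}$.

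(i) \emph{Every monomial is a sum of fast and slow ones.} Write
\[
f=\chi(-y)\sum P_\beta(y)e^{\beta y}+f_*,\qquad g=\chi(\xi)\sum Q_\alpha(\xi)e^{-\alpha\xi}+g_*,
\]
where the sums run over the exponents with real part less than $\delta$. The product $f_*g_*$ is negligible by \eqref{shift}. Substitute $\xi=y+\tau$ in $Q_\alpha(\xi)e^{-\alpha\xi}$. This turns its products with $f_*$, and with the terms of $f$ having $\Re\beta\ge\Re\alpha$, into fast monomials. The substitution $y=\xi-\tau$ in $P_\beta(y)e^{\beta y}$ turns the remaining products into slow monomials. Neither $\Re\nu$ nor $\Re\nu+\beta(f)$ decreases.

If $g$ has inner rate at least $\delta$, only slow monomials appear. If $\beta(f)\ge1$, only fast monomials appear, and their $f$-factors have inner rates at least $1-\delta\ge\delta$.

(ii) \emph{A fast source $\chi(\xi)\tau^ne^{-\nu\tau}f(y)$.} By Lemma \ref{ode}, solve successively
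\[
(\mathcal A_1-\Delta\nu)f_n=f,\qquad(\mathcal A_1-\Delta\nu)f_i=-\Delta(i+1)f_{i+1},\quad i=n-1,\dots,0 .
\]
Put $Z=\chi(\xi)e^{-\nu\tau}\sum\tau^if_i(y)$. Since $\beta(f_i)\ge\min(1,\beta(f))$, we have $Z\in\mathcal P_\mu$. The error consists of $V_2Z$ and of terms with derivatives of $\chi(\xi)$, so its $g$-factors have inner rates at least $\kappa$. By (i), the error is a sum of slow monomials. If $\beta(f)\ge\delta$, it is negligible by \eqref{shift}.

(iii) \emph{A slow source.} Proceed in the same way with $\mathcal A_2$ and the cutoff $\chi(-y)$. The error consists of $V_1Z$ and of terms with derivatives of $\chi(-y)$, so its $f$-factors have inner rates at least $1$. By (i), it is a sum of fast monomials with $\beta(f)\ge\delta$.

Applying (ii), then (iii), then (ii) again, we remove the source completely.
\end{proof}

Write $\mathcal E(U)=U_t+U_{xxx}+N(U)$.

\begin{Proposition}\label{exp}
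There are real functions $U_0=R,U_1,U_2,\dots$, depending only on $R$, such that $U_{n+1}-U_n$ and $\mathcal E(U_n)$ belong to $\mathcal P_{\kappa+n\delta}$. For every $K$, we have $u-U_n=O_H(e^{-Kt})$ for all large $n$. The solution $u$ is uniquely determined by $R$.
\end{Proposition}

\begin{proof}
Each term of $\mathcal E(R)$ contains both $v_1$ and $v_2$, so $\mathcal E(R)\in\mathcal P_\kappa$. Suppose that $U_n-R\in\mathcal P_\kappa$ and $\mathcal E(U_n)\in\mathcal P_\mu$, where $\mu=\kappa+n\delta$. Choose $Z\in\mathcal P_\mu$ with $\mathcal DZ+\mathcal E(U_n)\in\mathcal P_{\mu+\delta}$. Passing to the real part, we may assume that $Z$ is real. Each term of
\[
\mathcal E(U_n+Z)-\mathcal E(U_n)-\mathcal DZ
\]
contains $Z$ and, in addition, either $U_n-R$, or $Z$ again, or both $v_1$ and $v_2$ (possibly differentiated). So this expression lies in $\mathcal P_{\mu+\kappa}$, and we take $U_{n+1}=U_n+Z$.

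Fix $n$ so large that $\mathcal E(U_n)=O_H(e^{-(K+1)t})$, and put $z=u-U_n$. By Lemma \ref{rate}, $z=O_H(e^{-\gamma t})$. If $z=O_H(e^{-\nu t})$ with $\nu\le K$, the same inspection of terms gives $\mathcal Dz=O_H(e^{-(\nu+\gamma)t})$. Finitely many applications of Lemma \ref{gain} yield $z=O_H(e^{-Kt})$.

Finally, let $z$ be the difference of two solutions with the same $R$, one of them being $u$. Then $z=O_H(e^{-Kt})$ for all $K$, and
\[
z_t+z_{xxx}+p\,u\times z_{xx}+A_1z_x+A_0z=0 .
\]
The matrices $A_0,A_1$ are bounded with their derivatives, and $A_1=(2-q)|u|^2I+(4+q)uu^T$ is symmetric. Multiply by $z-z_{xx}$ and integrate by parts, using $z_{xx}\cdot(u\times z_{xx})=0$. This gives $|\frac d{dt}\|z\|_{H^1}^2|\le C\|z\|_{H^1}^2$. Since $z$ decays faster than any exponential, $z=0$.
\end{proof}

Equation \eqref{eq} is invariant under $u(x,t)\mapsto-u(-x,-t)$. Thus every statement of this section has a mirror image for $t\to-\infty$.

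\section{Two-soliton solutions of the vector mKdV equation.}

\begin{Theorem}\label{main}
Let $R_1^-,R_2^-$ be solitons with arbitrary amplitudes $k_1>k_2$, arbitrary positions, and arbitrary polarizations $e_1^-,e_2^-$. Equation \eqref{eq} has at most one pure two-soliton solution with these incoming solitons.
\begin{enumerate}
\item[(a)] If $(p,q)$ is not resonant, this solution exists if and only if $e_1^-=\pm e_2^-$. It is then a solution of \eqref{mkdv} multiplied by a constant unit vector.
\item[(b)] If $q=8$ and $p=\pm6$, that is, if $a^2=6bc$ in \eqref{abc}, it always exists. It is given by \eqref{hir} and \eqref{gauge} below.
\end{enumerate}
\end{Theorem}

Uniqueness is contained in Proposition \ref{exp}. In Sections 4.1--4.3, $u$ is a pure two-soliton solution, normalized as in Section 3, and $R^\pm=R_1^\pm+R_2^\pm$.

\subsection{Decay in space.}

\begin{Lemma}\label{dec}
There are $\sigma_0,K>0$ such that for every $l\ge0$
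\[
|\partial_x^lu|\le C_le^{-\sigma_0\xi}\quad(t\le0),\qquad
|\partial_x^lu|\le C_le^{-\sigma_0(|x|-K|t|)}\quad(t\in\mathbb R).
\]
Consequently $\|u-R^\pm\|_{L^1}\to0$ as $t\to\pm\infty$.
\end{Lemma}

\begin{proof}
We use Kato's weighted identity \cite{Ka}. Let $\rho=e^{2\sigma x}/(1+\eta e^{2\sigma x})$ with $\eta>0$ and $0<\sigma<\kappa$, and put $I=\int\rho|u|^2$. By \eqref{loc},
\[
I'\le8\sigma^3I+6\sigma\int\rho|u|^4 .
\]
For $t\le0$, use $|u|^2\le2|u-R^-|^2+2|R^-|^2$ and the mirror image of Lemma \ref{rate}. We get
\[
I'\le(8\sigma^3+Ce^{2\gamma t})I+Ce^{2\sigma\kappa^2t},
\]
with $C$ independent of $\eta$. Choose $\sigma$ so small that $4\sigma^3<\min(\gamma,\sigma\kappa^2)$. For fixed $\eta$ we have $I\le C_\eta(e^{2\gamma t}+e^{2\sigma\kappa^2t})$, so $e^{-8\sigma^3t}I\to0$ as $t\to-\infty$. Gronwall's inequality now gives $I\le Ce^{2\sigma\kappa^2t}$ for $t\le0$, uniformly in $\eta$. For $t\ge0$ we have $I'\le CI$.

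Let $\eta\to0$ and interpolate on unit intervals with the uniform $H^m$ bounds. This proves the first estimate, and the second for $x\ge0$. The case $x\le0$ follows by symmetry. For the last claim, apply Lemma \ref{rate} and the Cauchy-Schwarz inequality on $|x|\le(K+2)|t|$, and the pointwise bound elsewhere.
\end{proof}

The slow incoming soliton has a tail of size $e^{-\kappa x}$. The next lemma shows that the components orthogonal to its polarization decay faster, at all later times.

\begin{Lemma}\label{tail}
Let $w$ be the projection of $u$ onto the plane orthogonal to $e_2^-$. For every $\sigma\in(0,1)$ there is $K_0$ such that $|w|\le Ce^{-\sigma y+K_0\tau}$ for $t\ge0$.
\end{Lemma}

\begin{proof}
The projection of $N(u)$ vanishes when $w=0$. Hence
\begin{equation}\label{weq}
w_t+w_{xxx}=B_0w+B_1w_x+B_2w_{xx},
\end{equation}
where the $B_i$ are polynomials in $u,u_x,u_{xx}$ without constant term. They and their derivatives are bounded and obey the estimates of Lemma \ref{dec}.

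Since $\sigma<1$, we can fix $\theta$ with $\max(0,\sigma^3-\kappa^2\sigma)<\theta<\Delta$. The mirror images of Proposition \ref{exp} and of the second bound in \eqref{size} give
\[
\|u-R_2^-\|_{H^m(\xi\ge0)}\le C_me^{\theta t},\qquad t\le0 .
\]
Thus $\tilde w=\chi(\xi)w$ satisfies the estimate
\begin{equation}\label{ind}
\|e^{s\xi}\tilde w(t)\|_{H^m}\le C_me^{\theta t}\quad\text{for all }m\text{ and all }t\le0
\end{equation}
with $s=0$.

Assume \eqref{ind} for some $s$, and let $s\le s'\le\min(\sigma,s+\sigma_0)$. The function $F=\tilde w_t+\tilde w_{xxx}$ is the right side of \eqref{weq} with $\tilde w$ in place of $w$, plus terms of size $O_H(e^{\theta t})$ supported in $0\le\xi\le1$. Therefore $\|e^{s'\xi}F\|_{H^m}\le C_me^{\theta t}$.

For $t\ge0$, the operator $e^{sx}e^{-t\partial_x^3}e^{-sx}$ is a Fourier multiplier of modulus at most $e^{s^3t}$. Duhamel's formula from $-\infty$ gives
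\[
\|e^{s'\xi}\tilde w(t)\|_{H^m}\le C_m\int_{-\infty}^te^{(s'^3-\kappa^2s')(t-t')}e^{\theta t'}dt'\le C_m'e^{\theta t}.
\]
After finitely many steps we reach $s=\sigma$. In particular, $e^{\sigma x}w(\cdot,0)\in H^m$ for all $m$.

For $t\ge0$, repeat the induction for \eqref{weq}, with Duhamel's formula from $t=0$ and the second bound of Lemma \ref{dec}. It gives $\|e^{\sigma x}w(t)\|_{H^m}\le C_me^{K't}$ for some $K'$, and the lemma follows.
\end{proof}

\subsection{Impossibility of an exchange of polarizations.}

\begin{Proposition}\label{noswap}
Let $p,q$ be arbitrary. If $e_1^+=e_2^-$, then $e_2^+=\pm e_1^+$.
\end{Proposition}

\begin{proof}
Let $\perp$ denote the projection onto the plane orthogonal to $e_1^+=e_2^-$, so that $w=u^\perp$. Suppose that $(e_2^+)^\perp\ne0$.

\emph{The tail in front of the fast soliton.} Take $n\ge1$ in Proposition \ref{exp}. Expand $R_2^+$ and all factors $g(\xi)$ as $\xi=y+\tau\to+\infty$. For bounded $y$ we obtain
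\[
U_n-R_1^+\sim\sum_{\Re\nu\ge\kappa}e^{-\nu\tau}\Phi_\nu(y,\tau),
\]
where each $\Phi_\nu$ is a polynomial in $\tau$. The coefficient $\Phi_\kappa$ does not depend on $n$.

The contribution of $R_2^+$ to $\Phi_\kappa$ is $2\kappa e^{-\kappa y}e_2^+$, which grows exponentially as $y\to-\infty$. The contribution of $U_n-R^+\in\mathcal P_\kappa$ is polynomially bounded in $y$. Hence $\Phi_\kappa^\perp\ne0$.

We have $\mathcal E(U_n)\in\mathcal P_{\kappa+\delta}$, and the terms nonlinear in $U_n-R_1^+$ are $O(\tau^Ce^{-2\kappa\tau})$ for bounded $y$. So $e^{-\kappa\tau}\Phi_\kappa$ solves the equation linearized at $R_1^+$. The operator $\mathcal A_1$ commutes with $\perp$. Therefore the coefficient $\phi(y)$ of the highest power of $\tau$ in $\Phi_\kappa^\perp$ is a nonzero solution of
\[
\mathcal A_1\phi=(\kappa-\kappa^3)\phi .
\]
The characteristic roots are $-\kappa$ and $\frac12\bigl(\kappa\pm\sqrt{4-3\kappa^2}\bigr)$. They are real and greater than $-1$. So the Frobenius series of $\phi$ at $+\infty$ begins with a nonzero term $P(y)e^{-r_0y}$, where $r_0<1$.

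\emph{Comparison with Lemma \ref{tail}.} Choose $\sigma\in(0,1)$ with $\sigma>r_0$, and let $K_0$ be given by that lemma. Take $\Lambda\ge1$ so large that
\[
\varrho:=\kappa+r_0\Lambda<\sigma\Lambda-K_0 .
\]
On each ray $y=\Lambda\tau+y_0$ we then have $w=O(e^{-\varrho'\tau})$ with some $\varrho'>\varrho$.

Now choose $n$ so large that $u-U_n=O_H(e^{-(\varrho+1)\tau})$. In $U_n^\perp$, expand also the factors $f(y)$ as $y\to+\infty$. On the same ray,
\[
w=\sum_{\nu,r}P_{\nu,r}(y,\tau)\,e^{-\nu\tau-ry}+O(e^{-(\varrho+1)\tau}),
\]
where the sum is finite and the $P_{\nu,r}$ are polynomials. The terms with $\nu=\kappa$ come from the expansion of $\Phi_\kappa^\perp$, so $P_{\kappa,r_0}\ne0$.

On the ray, the finite sum is an exponential polynomial in $\tau$ that decays exponentially faster than $e^{-\varrho\tau}$. Its coefficient of $e^{-\varrho\tau}$ must therefore vanish:
\[
\sum_{\nu+r\Lambda=\varrho}P_{\nu,r}(\Lambda\tau+y_0,\tau)\,e^{-ry_0}=0\quad\text{for all }\tau\text{ and }y_0 .
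\]
The exponents $r$ in this sum are distinct, so each term vanishes separately. Thus $P_{\kappa,r_0}=0$, a contradiction.
\end{proof}

\subsection{Non-resonant coefficients.}

By Lemma \ref{dec}, Lemma \ref{hol} applies to $u$. The holonomy depends continuously on $u\in L^1$, locally uniformly in $\lambda$, and the profile of every soliton has integral $\pi$. The fast soliton is on the left before the collision and on the right after it. With $\vartheta=\pi\lambda/2$, we obtain
\[
H(\lambda,-\infty)=\exp(\vartheta e_1^-)\exp(\vartheta e_2^-),\qquad
H(\lambda,+\infty)=\exp(\vartheta e_2^+)\exp(\vartheta e_1^+).
\]
Consequently
\[
H(\lambda,+\infty)-H(\lambda,-\infty)=\tfrac12\bigl[S\sin\pi\lambda+T(1-\cos\pi\lambda)\bigr],
\]
where
\[
S=e_2^++e_1^+-e_1^--e_2^-,\qquad T=e_2^+e_1^+-e_1^-e_2^- .
\]

The convergence is locally uniform in $\lambda$, so this difference vanishes at the three roots of $\Pi$, counted with multiplicity. After multiplication by $\zeta=e^{\mathrm i\pi\lambda}$, it becomes a matrix polynomial in $\zeta$ of degree at most two. If $(p,q)$ is not resonant, distinct roots of $\Pi$ give distinct values of $\zeta$. The polynomial then has three zeros, counted with multiplicity, and vanishes identically. Hence $S=T=0$, which gives
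\begin{equation}\label{swap}
e_2^++e_1^+=e_1^-+e_2^-,\qquad e_2^+\times e_1^+=e_1^-\times e_2^- .
\end{equation}

An ordered pair of non-collinear unit vectors is determined by its sum and its cross product. Indeed, the sum $s$ is nonzero, the difference $d$ is orthogonal to $s$, and $d\times s$ is twice the cross product. So if $e_1^-\ne\pm e_2^-$, then \eqref{swap} gives $e_1^+=e_2^-$ and $e_2^+=e_1^-$. This contradicts Proposition \ref{noswap}, and proves the necessity in part (a).

\subsection{Collinear solitons and the integrable case.}

For any unit vectors $e_1,e_2$, the equation $h_t+6|h|^2h_x+h_{xxx}=0$ has Hirota's two-soliton solution \cite{H,ANW}
\begin{equation}\label{hir}
h=\frac{2(k_1^2-k_2^2)\,(k_1\cosh y_2\;e_1+k_2\cosh y_1\;e_2)}{(k_1+k_2)^2\cosh(y_1-y_2)+(k_1-k_2)^2\cosh(y_1+y_2)+4k_1k_2\,e_1\cdot e_2},
\end{equation}
where $y_j=k_j(x-k_j^2t-s_j)$. It is pure, with $e_j^\pm=e_j$, and the constants $s_j$ can be chosen to give any incoming positions. If $e_1=\pm e_2$, all cross products in \eqref{eq} vanish on $h$, so $h$ solves \eqref{eq} for all $p,q$. This completes the proof of part (a).

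For general $e_1,e_2$, the function $h$ solves \eqref{eq} with $(p,q)=(0,-4)$, and $\lambda=-2$ is a root of $\Pi$. Let $g\in SU(2)$ be the corresponding solution of \eqref{sys} with $g(-\infty,t)=I$, and define
\begin{equation}\label{gauge}
u=ghg^{-1},\qquad g_x=-gh .
\end{equation}
Then $u_x=gh_xg^{-1}$ and $u_{xx}=g(h_{xx}-2h\times h_x)g^{-1}$. It follows that
\[
(g^{-1})_x=g^{-1}u,\qquad(g^{-1})_t=-g^{-1}\bigl(u_{xx}+2|u|^2u+4u\times u_x\bigr).
\]
This is system \eqref{sys} with $\lambda=2$ and $p=6$. Its compatibility condition is \eqref{eq} with $(p,q)=(6,8)$.

As $t\to\pm\infty$, the matrix $g$ near the $j$th soliton tends to $\pm\exp(-e_j\int_{-\infty}^xv_j)$, because a soliton already passed contributes the factor $\exp(-\pi e)=-I$. This limit commutes with $e_j$, and all derivatives of $g$ are bounded. So $u$ is pure and has the same incoming and outgoing solitons as $h$. The case $p=-6$ follows from the substitution $u\mapsto-u$. Theorem \ref{main} is proved.

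\medskip

For $q=8$ the resonant values are
\[
|p|=2l+\frac4l\qquad\text{and}\qquad p^2=32+4l^2,\qquad l=1,2,\dots,
\]
and the smallest of them is $|p|=6$. Recall that $p^2=6a^2/(bc)$. Hence the three-component collisions found in \cite{FK} occur at every angle when $a^2=6bc$. They occur at no speeds and no angles when $a^2<6bc$, or when $a^2>6bc$ and $p$ is outside these two sequences.

For $p=0$ the resonant values are $q=-l^2$. The first two give the Sasa-Satsuma and Hirota equations. The equation of Karney, Sen and Chu has $q=0$, so it has no elastic collision of two non-collinear solitons.

Two limitations should be noted. The theorem does not decide the remaining resonant values, where Lemma \ref{hol} gives fewer relations than \eqref{swap}. Also, we require convergence in all Sobolev norms in \eqref{pure}, whereas the scalar results cited in the Introduction use only the $H^1$ norm.

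\end{document}
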